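\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\ov}{\overline}

\newtheorem{mtheorem}{Theorem}
\renewcommand{\themtheorem}{\Alph{mtheorem}}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[Regular-tangential singularities by scalar comparison]
{Regularization of regular-tangential singularities\\ and boundary limit cycles by scalar comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Novaes and Rond\'on described the transition maps of a regularized Filippov system near a visible regular-tangential singularity of even multiplicity. Their proof combines Fenichel theory, a blow-up and a center manifold. We prove these results from two differential inequalities for a scalar equation and one rescaling, with no use of invariant manifolds. We also prove their theorem on boundary limit cycles independently of the transition maps. Uniqueness and nonexistence are then obtained on a section that does not depend on the regularization parameter.
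\end{abstract}

\maketitle

\section{Introduction}

A discontinuous differential equation often stands for a smooth one whose right-hand side changes abruptly, so it is natural to ask what becomes of its trajectories when the jump is smoothed. We consider this question in the plane. Let $X^\pm=(X_1^\pm,X_2^\pm)$ be vector fields on an open subset of $\R^2$, let $0$ be a regular value of a function $h$, and put $\Sigma=h^{-1}(0)$. We write $Z=(X^+,X^-)_\Sigma$ for the field equal to $X^+$ on $\{h>0\}$ and to $X^-$ on $\{h<0\}$.

\subsection{Filippov Systems}
Under Filippov's convention \cite{F}, trajectories cross $\Sigma$ where $X^+$ and $X^-$ point to the same side, and slide along it where they point to opposite sides. The two regimes meet at tangencies. The field $X^+$ has a \emph{visible contact of multiplicity $2k$} at $p\in\Sigma$ if $h$, evaluated along the trajectory of $X^+$ through $p$, has there a zero of order $2k$ with positive leading coefficient. If moreover $X^-$ is transversal to $\Sigma$ at $p$, then $p$ is a \emph{visible regular-tangential singularity}.

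\subsection{Sotomayor-Teixeira Regularization}
Let $n\geq1$. Take $\phi\in C^\infty(\R)$ with $\phi'>0$ on $(-1,1)$ and
\[
\phi(\pm1)=\pm1,\qquad \phi^{(i)}(\pm1)=0\quad(1\leq i<n),\qquad \phi^{(n)}(\pm1)\neq0 .
\]
Put $\Phi(s)=\phi(s)$ for $|s|\leq1$ and $\Phi(s)=\operatorname{sign}(s)$ otherwise. Such functions $\Phi$ form the class $C^{n-1}_{ST}$. The regularization of $Z$ defined by Sotomayor and Teixeira \cite{ST} is
\[
Z_\e^\Phi=\frac{1+\Phi(h/\e)}{2}\,X^++\frac{1-\Phi(h/\e)}{2}\,X^-,\qquad \e>0 .
\]

\subsection{Main Goal}
For folds, that is, for $k=1$, Bonet and Seara \cite{BS16} determined how $Z_\e^\Phi$ passes the singularity by continuing a Fenichel manifold with matched asymptotic expansions. Kristiansen \cite{K17,K20} treated the fold by blow-up, also for other regularizations. Novaes and Rond\'on \cite{NR} dealt with every $k$, and applied the result to polycycles in \cite{NR2}. They follow the Fenichel manifold through two blow-up charts with the help of a center manifold. They then confine it to a thin isolating block, and prove attraction from above and from below separately.

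Our goal is a short proof of the three main theorems of \cite{NR}. It rests on the fact that the orbits solve a scalar equation whose singular term is monotone. The Fenichel manifold is replaced by the trajectory through one fixed point of $\Sigma$. We need to know its depth in the band $|h|\leq\e$ only up to a constant factor. This crude information gives the exponential attraction, from both sides at once. It also shows that the rescaled trajectory satisfies the Cauchy criterion as $\e\to0$, with the required rate. That observation takes the place of the matching in \cite{BS16} and of the entry chart and center manifold in \cite{K17,NR}.

Several ingredients come from earlier work. Barrier curves, and Gronwall estimates for the equation of the orbits, are used in \cite{BS16,NR}; the barrier method itself is classical (see \cite{HW}). Our rescaling is the second chart of \cite{NR}, and for $k=1$ it yields the inner equation of \cite{BS16}. One-sided Lipschitz bounds are a standard tool for discontinuous equations \cite{F}. For $k=1$, the comparison between the flows of $Z_\e^\Phi$ and $X^+$ appears in \cite{BS16}, and it is used in \cite{BS21} to exclude periodic orbits.

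\subsection{Structure of the paper}
Section \ref{sec:main} contains the statements, and Section \ref{sec:prel} the scalar equation and its basic properties. The main estimates are in Section \ref{sec:ref}. Theorems \ref{ta} and \ref{tb} are deduced from them in Sections \ref{sec:upper} and \ref{sec:lower}. Theorem \ref{tc} is proved in Section \ref{sec:cycle}, which depends only on Section \ref{sec:prel}.

\section{Main results}\label{sec:main}

Let $k\geq1$. We work under the following hypothesis.
\begin{itemize}
\item[\bf (A)] Near the origin, $h(x,y)=y$, the fields $X^\pm$ are $C^{2k}$, $X_1^+>0$, and $X^-=(0,X_2^-)$ with $X_2^->0$. The field $X^+$ has a visible contact of multiplicity $2k$ at the origin.
\end{itemize}
The hypothesis of \cite{NR} is the case $X_2^-=1$. Put $m=2k-1$ and $f=X_2^+/X_1^+$. The trajectory of $X^+$ through the origin is the graph of a $C^{2k+1}$ solution $x\mapsto\ov y_x$ of $y'=f(x,y)$. By the definition of the contact, there is $\alpha>0$ such that
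\begin{equation}\label{ybar}
\ov y_x=\frac{\alpha}{2k}x^{2k}+\CO(x^{2k+1}),\qquad f(x,\ov y_x)=\alpha x^m+\CO(x^{2k}).
\end{equation}

\subsection{Transition maps of the regularized system}
For $n\geq m$, set $\gamma=f_y(0,0)$ and
\[
N=1+2k(n-1),\qquad \la^*=\frac nN,\qquad
\sigma=\begin{cases}0&\text{if } n>m,\\ -(\gamma/\alpha)^{1/m}&\text{if } n=m.\end{cases}
\]
The sections below are located by three numbers, which will be shown to satisfy
\begin{align}
x_\e&=\eta\,\e^{\la^*}+\CO(\e^{\la^*+1/N}),\label{xe}\\
y^\e_{\rho,\la}&=\ov y_{-\rho}+\e+\CO(\e\rho)+\beta\e^{2k\la}+\CO(\e^{(2k+1)\la})+\CO(\e^{1+\la}),\label{yrho}\\
y^\e_\theta&=\ov y_\theta+\e+\CO\big(\e(\theta-x_\e)\big)+\CO(x_\e^{2k}),\label{ytheta}
\end{align}
where $\eta>\sigma$ is a constant and $\beta=\beta(\rho)<0$. Throughout, the constants $C$ and those implied by $\CO$ are independent of $\e,\la,\rho,\theta$ and of the trajectory. For given $Z$ and $\Phi$, how small $\e$ must be depends only on $\la$.

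\begin{mtheorem}\label{ta}
Assume {\bf (A)} and let $\Phi\in C^{n-1}_{ST}$ with $n\geq2k-1$. There are constants $L,c,r>0$ and numbers $x_\e$, $y^\e_{\rho,\la}$, $y^\e_\theta$ satisfying \eqref{xe}--\eqref{ytheta} with the following properties. Let $\la\in(0,\la^*)$, let $\e>0$ be small, and put
\[
q=1-\la/\la^*,\qquad \omega=re^{-c/\e^q}.
\]
Then, for all $\rho\in(\e^\la,L]$ and $\theta\in[x_\e,L]$:
\begin{itemize}
\item[(a)] $Z_\e^\Phi$ is transversal to the segments
\begin{align*}
\widehat V^\e_{\rho,\la}&=\{-\rho\}\times[\e,y^\e_{\rho,\la}],&
\widetilde V^\e_\theta&=\{\theta\}\times[y^\e_\theta,y^\e_\theta+\omega],\\
\widehat H^\e_{\rho,\la}&=[-\rho,-\e^\la]\times\{\e\},&
\overleftarrow H_\e&=[x_\e-\omega,x_\e]\times\{\e\};
\end{align*}
\item[(b)] its flow carries $\widehat V^\e_{\rho,\la}$ into $\widetilde V^\e_\theta$, which defines the Upper Transition Map $U_\e$;
\item[(c)] on the way, each trajectory meets $\{y=\e\}$ exactly twice, first in $\widehat H^\e_{\rho,\la}$ and then in $\overleftarrow H_\e$.
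\end{itemize}
\end{mtheorem}

\begin{mtheorem}\label{tb}
With the hypotheses and notation of Theorem \ref{ta}, for all $\rho\in(\e^\la,L]$ and $\theta\in[x_\e+\omega,L]$:
\begin{itemize}
\item[(a)] $Z_\e^\Phi$ is transversal to the segments
\begin{gather*}
\check H^\e_{\rho,\la}=[-\rho,-\e^\la]\times\{-\e\},\qquad
\overrightarrow H_\e=[x_\e,x_\e+\omega]\times\{\e\},\\
\check V^\e_\theta=\{\theta\}\times[y^\e_\theta-\omega,y^\e_\theta];
\end{gather*}
\item[(b)] its flow carries $\check H^\e_{\rho,\la}$ through $\overrightarrow H_\e$ into $\check V^\e_\theta$, which defines the Lower Transition Map $L_\e$.
\end{itemize}
\end{mtheorem}

\begin{remark}
These are Theorems A and B of \cite{NR}. Two details of the expansions call for comment.

First, $\beta$ depends on $\rho$, as it does in the computation of \cite[Section 5.2]{NR}. Replacing it by its minimum over $[0,L]$ only lowers $y^\e_{\rho,\la}$, so the conclusions also hold with a constant $\beta<0$.

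Second, for $\theta>0$ the error in \eqref{ytheta} is written in \cite{NR} as
\[
\CO(\e\theta)+\sum_{i=1}^{2k-1}\CO(\theta^{2k+1-i}x_\e^i)+\CO(x_\e^{2k}).
\]
Our bound implies this one when $x_\e\geq0$, which is automatic for $n>m$. It also does so when $n=m$ and $\eta\neq0$, since then $\e|x_\e|=\CO(x_\e^{2k})$. In the borderline case $n=m$, $\eta=0$, $x_\e<0$, a term $\CO(\e|x_\e|)$ has to be retained when $\theta$ is much smaller than $|x_\e|$. This term occurs in \cite[Section 5.4]{NR} as well, where it is absorbed into the others. It cannot be absorbed in this case: here $\gamma>0$, and \eqref{f} below gives $y_0^\e-\e\sim\gamma\e|x_\e|$, while $x_\e^{2k}=o(\e|x_\e|)$.
\end{remark}

\subsection{Regularization of boundary limit cycles}
The global configuration studied in \cite{NR} is the following.
\begin{itemize}
\item[\bf (B)] Hypothesis {\bf (A)} holds, and the trajectory of $X^+$ through the origin is a hyperbolic limit cycle $\Gamma$ that meets $\Sigma$ nowhere else.
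\end{itemize}

\begin{mtheorem}\label{tc}
Assume {\bf (B)} and let $\Phi\in C^{n-1}_{ST}$ with $n\geq1$. There are $\rho>0$ and a segment $S$, crossed transversally by $\Gamma$ at an interior point, such that the following holds for all small $\e>0$.
\begin{itemize}
\item[(a)] If $\Gamma$ is unstable, no periodic orbit of $Z_\e^\Phi$ meets $S\cup([-\rho,0]\times\{\e\})$.
\item[(b)] If $\Gamma$ is asymptotically stable, exactly one periodic orbit $\Gamma_\e$ meets this set. It is an asymptotically stable limit cycle, at Hausdorff distance $\CO(\e)$ from $\Gamma$. Given $\la>\frac1{2k}$, it passes through $\widehat H^\e_{\rho,\la}$ once $\e$ is small enough.
\end{itemize}
\end{mtheorem}

\begin{remark}
This contains Theorem C of \cite{NR}, which concerns the cycles through $\widehat H^\e_{\rho,\la}$ for $n\geq2k-1$. As $S$ is fixed, it also settles uniqueness and nonexistence among all cycles converging to $\Gamma$. In \cite[Section 8]{NR} that conclusion requires an additional hypothesis on the isoclines of $X^+$.
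\end{remark}

\section{Scalar Form and Preliminary Results}\label{sec:prel}

Near the origin, the first component of $Z_\e^\Phi$ is positive for $y>-\e$. There the orbits are the graphs of the solutions of
\begin{equation}\label{ode}
y'=f(x,y)+b(x,y)P(w),\qquad w=1-\frac y\e,
\end{equation}
where
\[
b=\frac{X_2^-}{X_1^+}>0,\qquad P(w)=\frac{1-\Phi(1-w)}{1+\Phi(1-w)}\quad(w<2).
\]
The right-hand side is locally Lipschitz, so distinct solutions do not cross. From \eqref{ybar} we get $f(x,0)=\alpha x^m+\CO(x^{2k})$, and hence
\begin{equation}\label{f}
f(x,y)=\alpha x^m+\gamma y+\CO(|x|^{m+1}+|xy|+y^2).
\end{equation}

The function $P$ is nondecreasing and vanishes for $w\leq0$. With $p_0=|\phi^{(n)}(1)|/(2\,n!)$,
\begin{equation}\label{P}
P(w)=p_0w^n\big(1+\CO(w)\big)\qquad(0\leq w\leq1).
\end{equation}
On $(0,2)$ we have $P'(w)=2\phi'(1-w)/(1+\phi(1-w))^2$. So $P'(w)/(nw^{n-1})$ is positive and continuous, tends to $p_0$ as $w\to0$, and tends to $+\infty$ as $w\to2$. It therefore has a lower bound $c_0>0$, and integration gives
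\begin{equation}\label{mono}
\frac{P(w_1)-P(w_2)}{w_1-w_2}\geq c_0\,\frac{w_1^n-w_2^n}{w_1-w_2}\geq c_0w_2^{n-1}
\end{equation}
for distinct $w_1,w_2\in[0,2)$.

Fix $\Lambda>|f_y(0,0)|+P(1)|b_y(0,0)|$. Then take $L\in(0,1)$ so small that $Q=[-L,L]^2$ lies in the neighborhood of {\bf (A)} and, on $Q$,
\begin{equation}\label{box}
\begin{gathered}
|f_y|+P(1)|b_y|\leq\Lambda,\qquad |f|<\min\{\tfrac18,\,bP(1)\},\\
|f(x,0)-\alpha x^m|\leq\tfrac\alpha4|x|^m .
\end{gathered}
\end{equation}
By the second condition, trajectories in $Q$ move strictly upwards where $y\leq0$, and have slope at most $1/8$ where $y\geq\e$. Thus a trajectory starting at $(x_0,y_0)\in Q$ with $-\e\leq y_0\leq L/2$ is a graph over $[x_0,L]$. For $x>x_0$ it solves \eqref{ode} and satisfies $-\e<y\leq3L/4$. If $y_0\geq0$, then $y>0$ for $x>x_0$.

\begin{lemma}\label{contraction}
There is $c_1>0$ such that any two distinct solutions $y_1,y_2$ of \eqref{ode} in $Q$, with $y_2\geq0$, satisfy $(\log|y_1-y_2|)'\leq\Lambda$, and
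\[
(\log|y_1-y_2|)'\leq\Lambda-\frac{c_1}{\e}\,w_2^{n-1}\qquad\text{wherever } y_1,y_2\leq\e .
\]
Here $w_i=1-y_i/\e$.
\end{lemma}

\begin{proof}
Write $f_i=f(x,y_i)$ and $b_i=b(x,y_i)$. Subtracting the two equations gives
\[
\frac{(y_1-y_2)'}{y_1-y_2}=\frac{f_1-f_2+(b_1-b_2)P(w_2)}{y_1-y_2}-\frac{b_1}{\e}\,\frac{P(w_1)-P(w_2)}{w_1-w_2}.
\]
Since $0\leq P(w_2)\leq P(1)$, the first quotient on the right is at most $\Lambda$. The last quotient is nonnegative, and \eqref{mono} applies to it when $y_1,y_2\leq\e$. Take $c_1=c_0\min_Qb$.
\end{proof}

\begin{lemma}\label{outer}
Let $y$ solve $y'=f(x,y)$ with $y(\xi)=\e$, where $|\xi|\leq L$. Then, for $|x|\leq L$,
\[
y(x)=\ov y_x+(\e-\ov y_\xi)\exp\int_\xi^x\big(f_y(s,\ov y_s)+\CO(\e+\xi^{2k})\big)\,ds .
\]
\end{lemma}

\begin{proof}
The difference $D(x)=y(x)-\ov y_x$ solves $D'=\ell D$, with $\ell(x)=\int_0^1f_y(x,\ov y_x+tD(x))\,dt$. Since $|\ell|\leq\Lambda$, we have $D=\CO(\e+\xi^{2k})$. Finally, $\ell(x)=f_y(x,\ov y_x)+\CO(D(x))$.
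\end{proof}

\section{The Reference Trajectory}\label{sec:ref}

In Sections \ref{sec:ref}--\ref{sec:lower} we assume $n\geq m$. Note that $N=mn+n-m$, so
\[
m\la^*\leq1\qquad\text{and}\qquad \kappa:=\frac1{\la^*}=m+1-\frac mn .
\]
The \emph{reference trajectory} is the solution $y_*$ of \eqref{ode} with $y_*(-L)=0$. Since $y_*\geq0$, its depth $w_*=1-y_*/\e$ is at most $1$.

By \eqref{P}, there is $A>0$ such that $A^{-1}w^n\leq bP(w)\leq Aw^n$ on $Q$ for $0\leq w\leq1$. Fix $M$, and then $R$, so that
\[
M>L^{-m/n},\qquad M^n>A\max\{2\alpha+1,\,2/\alpha\},\qquad R^\kappa>M,\qquad \alpha R^m\geq4\Lambda .
\]
In particular $M,R>1$. If $|x|\geq R\e^{\la^*}$, then $\Lambda\e\leq\Lambda\e^{m\la^*}\leq\frac\alpha4|x|^m$. Hence \eqref{box} gives
\begin{equation}\label{sign}
\frac\alpha2\leq\frac{f(x,y)}{x^m}\leq2\alpha\qquad\text{for } R\e^{\la^*}\leq|x|\leq L,\quad |y|\leq\e .
\end{equation}
As $m$ is odd, trajectories cross $\{y=\e\}$ strictly downwards for $x\leq-R\e^{\la^*}$, and strictly upwards for $x\geq R\e^{\la^*}$.

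\subsection{Exponential attraction}

\begin{lemma}\label{trap}
For $-L\leq x\leq-R\e^{\la^*}$, we have $M^{-1}|x|^{m/n}<w_*(x)<M|x|^{m/n}$.
\end{lemma}

\begin{proof}
Both inequalities hold at $x=-L$, where $w_*=1$. Suppose that one of them fails, and consider the first point where it does. There $0<w_*\leq1$, so \eqref{sign} applies to the equation $\e w_*'=-f-bP(w_*)$.

If $w_*=M^{-1}|x|^{m/n}$, then $\e w_*'\geq(\alpha/2-AM^{-n})|x|^m>0$. The lower curve is decreasing, so $w_*$ cannot have reached it from above.

If $w_*=M|x|^{m/n}$, then $\e w_*'\leq(2\alpha-A^{-1}M^n)|x|^m\leq-|x|^m$. Since $|x|^\kappa\geq R^\kappa\e>M\e$,
\[
w_*'\leq-\frac{|x|^\kappa}{\e}\,|x|^{m/n-1}<-M|x|^{m/n-1}\leq\big(M|x|^{m/n}\big)' .
\]
So $w_*$ cannot have reached the upper curve from below.
\end{proof}

Fix $\la\in(0,\la^*)$ and take $\e$ small enough that $R\e^{\la^*}<\e^\la<L$. Call a forward trajectory \emph{admissible} if its initial point $(x_0,y_0)$ lies in $[-L,-\e^\la]\times[-\e,\e]$. The reference trajectory is admissible. By \eqref{sign}, every admissible trajectory satisfies
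\begin{equation}\label{inside}
|y(x)|<\e\qquad\text{for } x_0<x\leq-R\e^{\la^*}.
\end{equation}

\begin{proposition}\label{attraction}
There are $C,c>0$ such that every admissible trajectory satisfies
\[
|y(x)-y_*(x)|\leq C\e\,e^{-c/\e^q}\qquad\text{for } -R\e^{\la^*}\leq x\leq L .
\]
\end{proposition}

\begin{proof}
We may assume $y\neq y_*$. At $x=-\e^\la$ we have $|y-y_*|\leq2\e$. Lemma \ref{trap} gives $w_*^{n-1}\geq M^{1-n}|x|^{\kappa-1}$. With $c=c_1M^{1-n}/\kappa$, it follows that
\[
\frac{c_1}{\e}\int_{-\e^\la}^{-R\e^{\la^*}}w_*^{n-1}\,dx\geq c\,(\e^{\la\kappa-1}-R^\kappa)=c\,(\e^{-q}-R^\kappa).
\]
Apply Lemma \ref{contraction} with $y_1=y$ and $y_2=y_*$. By \eqref{inside}, its second inequality holds on this interval; we use the first one afterwards. The result follows with $C=2\exp(2\Lambda L+cR^\kappa)$.
\end{proof}

\subsection{The rescaled equation}
To find where the trajectories leave the band, put
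\[
\delta=\e^{1/N},\qquad x=\delta^nu,\qquad w=\delta^mv,\qquad v_+=\max\{v,0\}.
\]
Thus $\delta^n=\e^{\la^*}$, and \eqref{ode} becomes $dv/du=-\delta^{-mn}(f+bP(w))$. Let $a=b(0,0)p_0$. For $|x|\leq L$ and $|w|\leq1$, formulas \eqref{f} and \eqref{P} give
\[
f+bP(w)=\alpha x^m+\gamma\e+aw_+^n+\CO\big((|x|^m+\e+|w|^n)(|x|+\e+|w|)\big).
\]
The number $\delta^{-mn}\e=\delta^{n-m}$ equals $1$ if $n=m$ and is at most $\delta$ otherwise. So in this region the equation reads
\begin{equation}\label{scaled}
\frac{dv}{du}=g(u)-av_+^n+\CO\big(\delta(1+|u|+|v|)^{n+1}\big),\qquad g(u)=\alpha(\sigma^m-u^m).
\end{equation}
Denote by $v_\delta(u)$ the reference trajectory in these variables. It starts at $u_\delta=-L\delta^{-n}$.

\begin{lemma}\label{cauchy}
There is $v^*>0$ such that $v_\delta(-R)=v^*+\CO(\delta)$.
\end{lemma}

\begin{proof}
On $[u_\delta,-R]$, Lemma \ref{trap} gives $M^{-1}|u|^{m/n}<v_\delta<M|u|$. Let $0<\delta_1<\delta$. The function $v_{\delta_1}$ is defined on this interval and obeys the same bounds. By \eqref{scaled}, the difference $D=v_\delta-v_{\delta_1}$ satisfies
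\[
D'=-\ell D+\CO(\delta|u|^{n+1}),\qquad
\ell=a\sum_{j=0}^{n-1}v_\delta^{\,j}\,v_{\delta_1}^{\,n-1-j}\geq\mu\kappa|u|^{\kappa-1},
\]
where $\mu=aM^{1-n}/\kappa$. Variation of constants yields
\[
|D(-R)|\leq M|u_\delta|\,e^{-\mu(|u_\delta|^\kappa-R^\kappa)}
+C\delta\int_R^\infty s^{n+1}e^{-\mu(s^\kappa-R^\kappa)}\,ds=\CO(\delta),
\]
uniformly in $\delta_1$. By the Cauchy criterion, $v_\delta(-R)$ has a limit $v^*\geq M^{-1}$ as $\delta\to0$. Letting $\delta_1\to0$ gives the rate.
\end{proof}

\begin{lemma}\label{limit}
The solution of $v_0'=g(u)-a(v_0)_+^n$ with $v_0(-R)=v^*$ exists on $[-R,\infty)$ and has exactly one zero $\eta$ there. Moreover, $v_0'(\eta)=g(\eta)<0$, that is, $\eta>\sigma$.
\end{lemma}

\begin{proof}
We have $v_0'\leq g$, with equality where $v_0\leq0$, and $g$ decreases to $-\infty$. So $v_0$ exists for all $u\geq-R$ and has a first zero $\eta$. On $[-R,\eta]$, put $I(u)=\exp\int_{-R}^uav_0^{n-1}$. Then $(Iv_0)'=Ig$, so $\int_{-R}^\eta Ig=-v^*<0$. Hence $g$ is negative somewhere in $[-R,\eta]$, and therefore on all of $[\eta,\infty)$. On that half-line $v_0'\leq g<0$, which excludes further zeros.
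\end{proof}

\subsection{Exit from the band}

\begin{proposition}\label{exit}
For small $\e$, each admissible trajectory meets $\{y=\e\}$ at exactly one abscissa $x_1\in(x_0,L]$. It lies below this line on $(x_0,x_1)$ and above it on $(x_1,L]$. The abscissa $x_\e$ obtained for $y_*$ satisfies \eqref{xe}, and
\[
|x_1-x_\e|\leq Ce^{-c/\e^q}.
\]
Furthermore, there is a constant $\nu>0$ such that $f(x,\e)>0$ for $|x-\eta\e^{\la^*}|\leq\nu\e^{\la^*}$.
\end{proposition}

\begin{proof}
Consider the fixed interval $J=[-R,\,1+\max\{R,\eta\}]$. In a bounded neighborhood of the graph of $v_0|_J$, equation \eqref{scaled} is an $\CO(\delta)$ perturbation of the Lipschitz equation of Lemma \ref{limit}. Lemma \ref{cauchy} and Gronwall's inequality therefore give $v_\delta=v_0+\CO(\delta)$ on $J$. If $v$ is a rescaled admissible trajectory, Proposition \ref{attraction} gives, for small $\e$,
\begin{equation}\label{close}
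|v-v_\delta|\leq C\delta^{-m}e^{-c/\e^q}\leq\delta\qquad\text{on } J.
\end{equation}
Thus $v=v_0+\CO(\delta)$ on $J$, and then $v'=v_0'+\CO(\delta)$ by \eqref{scaled}.

By Lemma \ref{limit}, we can fix $\nu>0$ so that $J_0=[\eta-\nu,\eta+\nu]$ lies in $J$ and both $v_0'$ and $g$ are negative on $J_0$. Also, $|v_0|$ has a positive lower bound on $J\setminus J_0$. For small $\e$, it follows that $v'$ has a fixed negative upper bound on $J_0$, and that $v$ has the sign of $v_0$ on $J\setminus J_0$. So $v$ has exactly one zero in $J$, located at $\eta+\CO(\delta)$. For $v=v_\delta$, multiplication by $\delta^n$ gives \eqref{xe}.

By \eqref{close} and the mean value theorem, the zeros of $v$ and $v_\delta$ differ by $\CO(\delta^{-m}e^{-c/\e^q})$. Since $n\geq m$, this gives the bound on $x_1-x_\e$. There is no other intersection with $\{y=\e\}$ for $x>x_0$: to the left of $J$ by \eqref{inside}, and to its right by \eqref{sign}. Finally, the right-hand side of \eqref{scaled} at $v=0$ is $-\delta^{-mn}f(\delta^nu,\e)=g(u)+\CO(\delta)$, which is negative on $J_0$.
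\end{proof}

\section{Upper Transition Map}\label{sec:upper}

We keep the constants $L$ and $c$ above, and let $r$ be the larger of the constants $C$ in Propositions \ref{attraction} and \ref{exit}.

\subsection{Transversal sections}\label{sec:sections}
For $\theta\in[x_\e,L]$, define $y^\e_\theta=y_*(\theta)$. On $[x_\e,L]$ we have $y_*\geq\e$, so $y_*$ solves $y'=f$ there. Lemma \ref{outer} with $\xi=x_\e$ gives
\[
y^\e_\theta=\ov y_\theta+(\e-\ov y_{x_\e})\big(1+\CO(\theta-x_\e)\big),
\]
which implies \eqref{ytheta}.

Next, let $\widehat y$ solve $y'=f$ with $\widehat y(-\e^\la)=\e$. By \eqref{sign}, $\widehat y>\e$ on $[-L,-\e^\la)$, so this arc is a trajectory of $Z_\e^\Phi$. Define $y^\e_{\rho,\la}=\widehat y(-\rho)$ and
\[
E(\rho)=\exp\int_0^{-\rho}f_y(s,\ov y_s)\,ds=1+\CO(\rho).
\]
Since $\la<1$, Lemma \ref{outer} with $\xi=-\e^\la$ gives
\[
y^\e_{\rho,\la}=\ov y_{-\rho}+\Big(\e-\frac{\alpha}{2k}\e^{2k\la}+\CO(\e^{(2k+1)\la})\Big)E(\rho)\big(1+\CO(\e^\la)\big).
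\]
This is \eqref{yrho}, with $\beta=-\alpha E(\rho)/(2k)<0$.

\subsection{Proof of Theorem \ref{ta}}
The two vertical segments lie in $Q\cap\{y\geq\e\}$, where the first component of $Z_\e^\Phi$ is positive. On $\{y=\e\}$, the second component has the sign of $f(x,\e)$. This is negative on $\widehat H^\e_{\rho,\la}$ by \eqref{sign}. It is positive for $|x-x_\e|\leq\omega$ by Proposition \ref{exit}, because $\omega=o(\e^{\la^*})$. This proves (a).

A trajectory starting on $\widehat V^\e_{\rho,\la}$ cannot pass above $\widehat y$. So it first meets $\{y=\e\}$ at a point $(x_0,\e)\in\widehat H^\e_{\rho,\la}$. From there on it is admissible, and it lies above $y_*$ because $y_*(x_0)<\e$. By Proposition \ref{exit}, it meets $\{y=\e\}$ exactly once more, and the ordering places this point in $\overleftarrow H_\e$. Since $\theta\geq x_\e>-R\e^{\la^*}$, Proposition \ref{attraction} gives $0<y(\theta)-y^\e_\theta\leq\omega$. This proves (b) and (c). \qed

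\section{Lower Transition Map}\label{sec:lower}

\begin{proof}[Proof of Theorem \ref{tb}]
On $\check H^\e_{\rho,\la}$ we have $Z_\e^\Phi=X^-$, which is vertical. We have just seen that $f(x,\e)>0$ on $\overrightarrow H_\e$. The segment $\check V^\e_\theta$ lies in $Q\cap\{y>0\}$, since $y^\e_\theta\geq\e>\omega$. This proves (a).

A trajectory starting on $\check H^\e_{\rho,\la}$ is admissible and lies below $y_*$. By Proposition \ref{exit}, it leaves the band through $\overrightarrow H_\e$. By Proposition \ref{attraction}, $0<y^\e_\theta-y(\theta)\leq\omega$. This proves (b).
\end{proof}

\section{Regularization of boundary limit cycles}\label{sec:cycle}

Assume {\bf (B)}, with any $n\geq1$. Let $\pi$ be the Poincar\'e map of $X^+$ along $\Gamma$ on the section $\{x=0\}$. Then $\pi(0)=0$, and $K=\pi'(0)$ is positive and different from $1$. Put $B=e^{\Lambda L}$. If $K<1$, we decrease $L$ so that $KB^4<1$. We shall prove Theorem \ref{tc} with $\rho=L$.

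\subsection{The first return map}
For $|x|\leq L$ and $|y|\leq3L/4$, let $z(x,y)$ be the value at $0$ of the solution of $y'=f$ through $(x,y)$. This is a first integral of $X^+$, and
\[
z(0,y)=y,\qquad z(x,\ov y_x)=0,\qquad B^{-1}\leq z_y\leq B .
\]
We use $z$ as the coordinate on the lines $\{x=\pm L\}$. Let $S=\{x=-L,\ |z|\leq d\}$, with $d>0$ so small that $0<y<L/2$ on $S$. Let $T_\e$ be the map from $S$ to $\{x=L\}$ given by the flow of $Z_\e^\Phi$.

\begin{lemma}\label{passage}
The map $T_\e$ is positive, has Lipschitz constant at most $B^4$, and satisfies
\[
z\leq T_\e(z)\leq\max\{z,B\e\}.
\]
Moreover, every trajectory starting on $[-L,0]\times\{\e\}$ reaches $\{x=L\}$ with $0<z\leq B\e$.
\end{lemma}

\begin{proof}
Along \eqref{ode} we have $dz/dx=z_y\,bP(w)$. So $z$ is nondecreasing, and it can increase only where $y<\e$. Since $\ov y_x\geq0$, we have $z\leq B\e$ wherever $y\leq\e$. This gives the stated bounds. All the trajectories in question have $y>0$, hence $z>0$ at $x=0$ and from then on. Finally, by Lemma \ref{contraction}, the vertical distance between two of them grows by a factor of at most $B^2$ on $[-L,L]$. The change between $y$ and $z$ contributes a factor $B$ at each end.
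\end{proof}

The arc of $\Gamma$ that leads from $(L,\ov y_L)$ to $(-L,\ov y_{-L})$ is a compact subset of $\{h>0\}$. Hence $Z_\e^\Phi=X^+$ on a fixed neighborhood of it, for all small $\e$. Because $z$ is a first integral of $X^+$, the passage along this arc is the map $\pi$ in the coordinate $z$. Thus, for $d$ small and fixed and for all small $\e$, the return map of $Z_\e^\Phi$ is
\[
\pi_\e=\pi\circ T_\e\colon[-d,d]\longrightarrow(0,\pi(d)].
\]
Both $S$ and its image lie on the transversal segment $\{-L\}\times[0,L]$. A periodic orbit in the plane meets such a segment in at most one point, by the Jordan curve theorem. So the periodic orbits that meet $S$ correspond one-to-one to the fixed points of $\pi_\e$, and these are positive. By the last assertion of Lemma \ref{passage}, every trajectory through $[-L,0]\times\{\e\}$ goes on to meet $S$ when $\e$ is small. It therefore suffices to study $\pi_\e$.

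\subsection{Proof of Theorem \ref{tc}}
Suppose that $K>1$, and take $d$ so small that $\pi(z)>z$ on $(0,d]$. Then $\pi_\e(z)\geq\pi(z)>z$ on $(0,d]$, so $\pi_\e$ has no fixed point. This proves (a).

Suppose now that $K<1$. Choose $K_1\in(K,B^{-4})$, and take $d$ so small that $0<\pi'\leq K_1$ on $[0,d]$. By Lemma \ref{passage}, $\pi_\e$ maps $[-d,d]$ into $(0,K_1d]$, with Lipschitz constant at most $K_1B^4<1$. Its unique fixed point $z_\e$ gives an asymptotically stable limit cycle $\Gamma_\e$. From $z_\e\leq K_1\max\{z_\e,B\e\}$ we obtain
\[
0<z_\e\leq K_1B\e .
\]
Let $y(x)$, $|x|\leq L$, be the arc of $\Gamma_\e$ that starts on $S$. Along it $0<z\leq B\e$, so $0<y(x)-\ov y_x\leq B^2\e$. The remaining arcs of $\Gamma_\e$ and $\Gamma$ are trajectories of $X^+$ whose initial points are $\CO(\e)$ apart. Their flight times are bounded and differ by $\CO(\e)$, by transversality. Hence the Hausdorff distance between $\Gamma_\e$ and $\Gamma$ is $\CO(\e)$.

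Finally, let $\la>\frac1{2k}$. For small $\e$ we have $y(-L)>\ov y_{-L}>\e$. If $\Gamma_\e$ missed $\widehat H^\e_{L,\la}$, we would have $y>\e$, and hence $z=z_\e$, on all of $[-L,-\e^\la]$. It would follow that
\[
\e<y(-\e^\la)\leq\ov y_{-\e^\la}+Bz_\e\leq C\e^{2k\la}+K_1B^2\e .
\]
This is impossible for small $\e$, because $2k\la>1$ and $K_1B^2<1$. This proves (b). \qed

\end{document}
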